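\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{t1}{Theorem \ref{thm:Formula}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\tv}{\widetilde v}

\title{A short proof of the closed formula for genus-zero $r$-spin invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Cavalieri, Kelly and Silversmith for all primary genus-zero $r$-spin invariants. We write the formula as one coefficient of a polynomial in one variable, and prove it by induction from a WDVV relation and a one-line factorization. We also recover the $\mathfrak{sl}_2$ formula of Pandharipande, Pixton and Zvonkine, and the monotonicity of the invariants in the dominance order.
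\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The goal of this paper is to compute the primary genus-zero $r$-spin invariants from the basic properties of Witten classes, with as little calculation as possible. We first state the result, and then compare our argument with the earlier ones.

Fix integers $r\ge2$ and $n\ge3$. A \emph{numerical monodromy vector} is a vector $\vec m\in\{1,\ldots,r\}^n$ whose entries add up to $(n-2)(r+1)$. For such a vector, Witten's $r$-spin class \cite{Witten,JKV} is a zero-cycle on $\Mbar_{0,n}$, and its degree is the \emph{genus-zero $r$-spin invariant} $w_r(\vec m)$. Cavalieri, Kelly and Silversmith \cite[Thm.~5.1]{CKS} found the following piecewise-polynomial expression for it.

\begin{t1}
Every numerical monodromy vector $\vec m=(m_1,\ldots,m_n)$ satisfies
\begin{equation}\label{eq:FormulaIntro}
w_r(\vec m)=\frac{1}{2r^{n-3}}\sum_{\substack{S\subseteq[n]\\ \sum_{i\in S}m_i\ge(\abs{S}-1)r+n-2}}(-1)^{1+\abs{S}}\prod_{k=1}^{n-3}\Bigl(\Bigl(\sum_{i\in S}m_i\Bigr)-(\abs{S}-1)r-k\Bigr).
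\end{equation}
\end{t1}

We know of two earlier routes to \eqref{eq:FormulaIntro}. The proof in \cite{CKS} uses a separate WDVV induction to show that an invariant with at least five insertions vanishes if one of them is $2$ \cite[Claim~4.3]{CKS}. This leads to a linear recursion and a reconstruction lemma \cite[Thm.~4.1, Lem.~4.9]{CKS}. The recursion is then checked for the right side of \eqref{eq:FormulaIntro} in four cases, with the help of two lemmas on alternating sums. Alternatively, one can obtain \eqref{eq:FormulaIntro} by expanding the formula of Pandharipande, Pixton and Zvonkine \cite[Thm.~2]{PPZ}, which expresses $w_r(\vec m)$ through $\mathfrak{sl}_2(\C)$-invariants. That formula is proved by showing that the WDVV relations and the initial values determine all invariants \cite[Lems.~1.2, 1.3]{PPZ}, and then verifying all of these quadratic relations for the proposed answer by a polynomial calculation in three variables \cite[Sec.~1.3]{PPZ}.

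Our proof uses none of these results. It rests on two observations. The first is that the vanishing of invariants with an insertion $2$ need not be proved beforehand. If one inducts on \eqref{eq:FormulaIntro} itself and works with the three largest monodromies, then this vanishing is needed only for fewer than $n$ insertions, where it can be read off from the formula by counting degrees. The second is that the linear relation which remains holds for a simple reason. The right side of \eqref{eq:FormulaIntro} is the coefficient of $t^r$ in
\[
-\frac{(n-3)!}{2r^{n-3}}\Bigl(\frac{t}{1-t}\Bigr)^{n-2}\prod_{i=1}^n(1-t^{r-m_i}),
\]
and in this form the relation follows, in all chambers at once, from the factorization
\begin{equation}\label{eq:Factor}
(t-t^{a})(1-t^{d})+(1-t)(1-t^{a+d})=(1-t^{a})(1-t^{d+1}).
\end{equation}

Several ingredients are borrowed. Working with the three largest monodromies goes back to Witten's reconstruction argument \cite{Witten}; see \cite[Sec.~2]{LVX}. The WDVV relation with an auxiliary point of monodromy $2$ is used in \cite[Lem.~1.3]{PPZ}, again with the three largest monodromies, and its linear form appears in the proof of \cite[Thm.~4.1]{CKS}. A closely related coefficient extraction is used in \cite[Sec.~1.3]{PPZ}, and the vanishing in Lemma~\ref{lem:Initial} corresponds to \cite[Prop.~1.4]{PPZ}. What we add are the two observations above. They remove the auxiliary induction and the case analysis from the first route, and the verification of quadratic relations from the second.

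Section~\ref{sec:RSpin} recalls the standard facts about Witten classes that we use, all of which are also inputs to \cite{CKS}. Section~\ref{sec:Recursion} writes out one WDVV relation, and Section~\ref{sec:Formula} proves \eqref{eq:FormulaIntro}. Section~\ref{sec:Monotonicity}, which is not needed for that proof, deduces the $\mathfrak{sl}_2$ formula and the monotonicity and positivity theorem of \cite{CKS}.

\section{The genus-zero $r$-spin field theory}\label{sec:RSpin}

We follow the conventions of \cite{CKS}, so our monodromies exceed those of \cite{JKV,PPZ} by one. The integer $r\ge2$ is fixed throughout, and $[n]=\{1,\ldots,n\}$.

\subsection{Witten classes and $r$-spin invariants}
A \emph{monodromy vector} is a vector $\vec m\in\{1,\ldots,r\}^n$ with $n\ge3$ and $\sum_im_i\equiv n-2\pmod r$. Let $\Mbar^r_{0,n}(\vec m)$ be the stack of stable $r$-spin curves of type $\vec m$. It compactifies the space of smooth pointed rational curves $(C,p_1,\ldots,p_n)$ equipped with an $r$-th root of $\omega_{C,\log}(-\sum_im_ip_i)$. Write $\pi$ for its universal curve, $\mathcal L$ for the universal root, and $\rho$ for the forgetful map to $\Mbar_{0,n}$. The \emph{Witten class}
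\[
W_r(\vec m)=r\cdot\rho_*\,e\bigl((\mathbf R^1\pi_*\mathcal L)^\vee\bigr)\in A^*(\Mbar_{0,n})_\Q
\]
is a cycle of dimension $\frac1r\bigl((n-2)(r+1)-\sum_im_i\bigr)$. When this number is zero, $\vec m$ is called \emph{numerical}, and $w_r(\vec m)=\int_{\Mbar_{0,n}}W_r(\vec m)$. The construction is compatible with permuting the marks, so $w_r$ is symmetric.

\subsection{Properties of Witten classes}
For $J\subseteq[n]$ with $2\le\abs J\le n-2$, let $D_J\cong\Mbar_{0,\abs J+1}\times\Mbar_{0,\abs{J^c}+1}$ be the boundary divisor separating $J$ from $J^c$, and let $\vec m_J=(m_i)_{i\in J}$.

\begin{prop}[{\cite[Cor.~3.9, Sec.~4, Prop.~6.1]{JKV}}]\label{prop:JKV}
Let $\vec m$ be a monodromy vector.
\begin{enumerate}[label=(\alph*)]
\item\label{it:Split} We have $W_r(\vec m)|_{D_J}=W_r(\vec m_J,\mu)\boxtimes W_r(\vec m_{J^c},\mu')$. Here $\mu$ and $\mu'$ are the unique elements of $\{1,\ldots,r\}$ for which both arguments are monodromy vectors, and $\mu+\mu'\equiv0\pmod r$.
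\item\label{it:Ramond} If some $m_i$ equals $r$, then $W_r(\vec m)=0$.
\item\label{it:Values} Suppose $\vec m$ is numerical and no $m_i$ equals $r$. If $n=3$, then $w_r(\vec m)=1$. If $n=4$ and $m_1=2$, then $w_r(\vec m)=1/r$.
\end{enumerate}
\end{prop}

It is convenient to rescale the invariants and to index them by the \emph{complements} $x_i=r-m_i$.

\begin{notation}
A vector $\vec x\in\Z_{\ge0}^n$ with $n\ge3$ is \emph{admissible} if
\begin{equation}\label{eq:Admissible}
\sum_{i=1}^n(x_i+1)=2r+2.
\end{equation}
The complements of numerical monodromy vectors are exactly the admissible vectors with all $x_i\le r-1$. For these we put
\[
v(\vec x)=r^{n-3}\,w_r(r-x_1,\ldots,r-x_n),
\]
and for all other admissible vectors we put $v(\vec x)=0$. By Proposition~\ref{prop:JKV}\ref{it:Ramond},
\begin{equation}\label{eq:Range}
v(\vec x)=0\quad\text{unless $1\le x_i\le r-1$ for all $i$.}
\end{equation}
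\end{notation}

\section{A recursion for $r$-spin invariants}\label{sec:Recursion}

In this section we write out the WDVV relation with an auxiliary point of monodromy $2$.

\begin{notation}\label{not:LQ}
Let $n\ge4$ and let $a,b,c,d_1,\ldots,d_{n-3}\in\{1,\ldots,r-1\}$ be such that $(a-1,b,c,\vec d\,)$ is admissible. This condition is symmetric in $a$ and $b$, and it forces $r\ge3$. Write $\vec d_{\hat\imath}$ for $\vec d$ with its $i$-th entry deleted. For a function $f$ on admissible vectors, put
\[
L_f(a,b)=f(a-1,b,c,\vec d\,)+\sum_{i=1}^{n-3}f(a+d_i,b,c,\vec d_{\hat\imath}).
\]
Also put
\[
Q(a,b)=\sum_{\substack{I\subseteq[n-3]\\ \abs I\ge2,\ e_I\le r-1}}v(r-2,a,\vec d_I,r-e_I)\,v(e_I,b,c,\vec d_{I^c}),
\qquad\text{where }e_I=a-1+\sum_{i\in I}(d_i+1).
\]
\end{notation}

\begin{prop}\label{prop:WDVV}
We have $L_v(a,b)+Q(a,b)=L_v(b,a)+Q(b,a)$.
\end{prop}

\begin{proof}
The class $W=W_r(2,r-a,r-b,r-c,r-d_1,\ldots,r-d_{n-3})$ is a one-dimensional cycle on $\Mbar_{0,n+1}$. Call the marks $p_0,p_1,p_2,p_3,q_1,\ldots,q_{n-3}$, in this order. For $I\subseteq[n-3]$, let $D(I)$ be the boundary divisor separating $p_0$, $p_1$ and $(q_i)_{i\in I}$ from the other marks. The sum $\sum_ID(I)$ is a fiber of the map to $\Mbar_{0,4}\cong\mathbb P^1$ that forgets the $q_i$, so its class does not change when $p_1$ and $p_2$ are exchanged. It therefore suffices to show that $r^{n-3}\sum_I\int_{D(I)}W=L_v(a,b)+Q(a,b)$.

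By Proposition~\ref{prop:JKV}\ref{it:Split} and \ref{it:Ramond}, the divisor $D(I)$ contributes only if the monodromies at the node are $e$ (on the side of $p_0$) and $r-e$, with $1\le e\le r-1$, and the vectors on both components are numerical. By \eqref{eq:Admissible}, each of these vectors is numerical exactly when $e=e_I$. Hence
\[
r^{n-3}\int_{D(I)}W=
\begin{cases}
v(r-2,a,\vec d_I,r-e_I)\,v(e_I,b,c,\vec d_{I^c})&\text{if }1\le e_I\le r-1,\\
0&\text{otherwise.}
\end{cases}
\]
The terms with $\abs I\ge2$ add up to $Q(a,b)$. For $\abs I\le1$ the right side equals $v(e_I,b,c,\vec d_{I^c})$, by Proposition~\ref{prop:JKV}\ref{it:Values} in the first case and by \eqref{eq:Range} in the second. These terms add up to $L_v(a,b)$.
\end{proof}

\begin{remark}
As in \cite{PPZ}, a single four-point value would suffice as input. Take $n=4$, $d_1=r-2$ and $a,b\ge2$ above. Then $e_{\{1\}}\ge r$ on both sides, so the proof uses no four-point value, and it gives $v(a-1,b,c,r-2)=v(a,b-1,c,r-2)$. Iterating, every four-point invariant in Proposition~\ref{prop:JKV}\ref{it:Values} equals $w_r(2,2,r-1,r-1)$.
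\end{remark}

\section{The closed formula}\label{sec:Formula}

We now prove the main theorem.

\begin{thm}\label{thm:Formula}
Every numerical monodromy vector $\vec m=(m_1,\ldots,m_n)$ satisfies
\begin{equation}\label{eq:Formula}
w_r(\vec m)=\frac{1}{2r^{n-3}}\sum_{\substack{S\subseteq[n]\\ \sum_{i\in S}m_i\ge(\abs{S}-1)r+n-2}}(-1)^{1+\abs{S}}\prod_{k=1}^{n-3}\Bigl(\Bigl(\sum_{i\in S}m_i\Bigr)-(\abs{S}-1)r-k\Bigr).
\end{equation}
\end{thm}

\begin{notation}
Let $u=t/(1-t)$, and write $[t^j]F$ for the coefficient of $t^j$ in a power series $F$. For an admissible vector $\vec x$ of length $n$, put
\begin{equation}\label{eq:VTilde}
\tv(\vec x)=-\frac{(n-3)!}{2}\,[t^r]\;u^{n-2}\prod_{i=1}^n(1-t^{x_i}).
\end{equation}
\end{notation}

Expanding the two factors gives
\[
(n-3)!\,u^{n-2}=\sum_{j\ge n-2}t^j\prod_{k=1}^{n-3}(j-k)
\qquad\text{and}\qquad
\prod_{i=1}^n(1-t^{x_i})=\sum_{S\subseteq[n]}(-1)^{\abs S}\,t^{\sum_{i\in S}x_i}.
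\]
If $x_i=r-m_i$, then in the coefficient of $t^r$ the subset $S$ is paired with $j=\sum_{i\in S}m_i-(\abs S-1)r$. So the right side of \eqref{eq:Formula} is $\tv(\vec x)/r^{n-3}$, and it is enough to prove that $v=\tv$. We need two lemmas about $\tv$.

\begin{lemma}\label{lem:Initial}
Let $\vec x$ be an admissible vector of length $n$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:Vanish} If $x_i=0$ or $x_i\ge r-n+3$ for some $i$, then $\tv(\vec x)=0$.
\item\label{it:Three} If $n=3$ and all $x_i\le r-1$, then $\tv(\vec x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_i=0$, the product in \eqref{eq:VTilde} is zero. Suppose that, say, $x_1\ge r-n+3$. The series $G=u^{n-2}\prod_{i\ge2}(1-t^{x_i})$ is a polynomial whose exponents are at least $n-2>r-x_1$ and at most $\sum_{i\ge2}x_i=2r+2-n-x_1<r$. Hence $[t^r](1-t^{x_1})G=0$, proving \ref{it:Vanish}.

In \ref{it:Three}, the three entries add up to $2r-1$, so any two add up to at least $r$. As $u=t+t^2+\cdots$, we get $\tv(\vec x)=-\frac12[t^r]\,u\,(1-t^{x_1}-t^{x_2}-t^{x_3})=1$.
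\end{proof}

\begin{lemma}\label{lem:Symmetry}
In the setting of Notation~\ref{not:LQ}, we have $L_{\tv}(a,b)=L_{\tv}(b,a)$.
\end{lemma}

\begin{proof}
For $i\in[n-3]$, let $H_i=-\frac{(n-4)!}{2}\,u^{n-3}(1-t^c)\prod_{j\ne i}(1-t^{d_j})$. By \eqref{eq:VTilde} and \eqref{eq:Factor},
\begin{align*}
\frac{\tv(a-1,b,c,\vec d\,)}{n-3}+\tv(a+d_i,b,c,\vec d_{\hat\imath})
&=[t^r]\,H_i\,(1-t^b)\Bigl(u(1-t^{a-1})(1-t^{d_i})+1-t^{a+d_i}\Bigr)\\
&=[t^r]\,H_i\,(1-t^b)(1-t^a)\,\frac{1-t^{d_i+1}}{1-t}.
\end{align*}
This is symmetric in $a$ and $b$, and its sum over $i$ is $L_{\tv}(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Formula}]
We show that $v(\vec x)=\tv(\vec x)$ for every admissible $\vec x$, by induction on the length $n$ and, for fixed $n$, on the smallest entry. If some entry is $0$ or at least $r$, both sides vanish by \eqref{eq:Range} and Lemma~\ref{lem:Initial}\ref{it:Vanish}. Otherwise, if $n=3$, both sides equal $1$. Since $v$ and $\tv$ are symmetric, we may thus assume that $n\ge4$ and $1\le x_1\le\cdots\le x_n\le r-1$. Put
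\[
a=x_1,\qquad b=x_2+1,\qquad c=x_3,\qquad\vec d=(x_4,\ldots,x_n).
\]
By \eqref{eq:Admissible} we have $\sum_{i\ge2}(x_i+1)\le2r$. Hence $3b\le2r$, so $b\le r-1$ and Notation~\ref{not:LQ} applies. If $n\ge5$, the same bound gives $(x_2+1)+(x_3+1)\le r$, so that
\begin{equation}\label{eq:Small}
a+c<b+c\le r-1.
\end{equation}

We claim that $Q(a,b)=Q(b,a)=0$. Both sums are empty if $n=4$, so let $n\ge5$. The subset $I=[n-3]$ occurs in neither sum: for it, $e_I$ equals $2r-1-b-c$ and $2r-1-a-c$ respectively, and both are at least $r$ by \eqref{eq:Small}. In every other term, the first factor has length $\ell=\abs I+3$ with $5\le\ell<n$, and has an entry $r-2\ge r-\ell+3$. It vanishes by the inductive hypothesis and Lemma~\ref{lem:Initial}\ref{it:Vanish}, which proves the claim.

By Proposition~\ref{prop:WDVV} and Lemma~\ref{lem:Symmetry}, both $f=v$ and $f=\tv$ now satisfy $L_f(a,b)=L_f(b,a)$. Since $(b-1,a,c,\vec d\,)$ is a permutation of $\vec x$, this reads
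\begin{equation}\label{eq:Linear}
f(\vec x)=f(a-1,b,c,\vec d\,)+\sum_{i=1}^{n-3}\Bigl(f(a+d_i,b,c,\vec d_{\hat\imath})-f(b+d_i,a,c,\vec d_{\hat\imath})\Bigr).
\end{equation}
The first vector on the right has smallest entry $x_1-1$, and the others have length $n-1$. By induction $v$ and $\tv$ agree on all of them, and therefore $v(\vec x)=\tv(\vec x)$.
\end{proof}

\begin{ex}
Let $r=7$ and $\vec m=(5,5,5,5,4)$, so that $\vec x=(2,2,2,2,3)$. Then
\[
v(\vec x)=-[t^4]\,\frac{(1-t^2)^4(1-t^3)}{(1-t)^3}=-(15-24-3+6)=6,
\]
and $w_7(\vec m)=6/49$. Here \eqref{eq:Linear} becomes
\[
v(\vec x)=v(1,3,2,2,3)+\bigl(v(4,3,2,3)-v(5,2,2,3)\bigr)+\bigl(v(5,3,2,2)-v(6,2,2,2)\bigr),
\]
that is, $6=4+(2-1)+(1-0)$.
\end{ex}

\section{Monotonicity and positivity of $r$-spin invariants}\label{sec:Monotonicity}

The expression \eqref{eq:VTilde} also leads quickly to the following result, which is \cite[Thm.~6.2]{CKS}. For vectors with the same length and sum, write $\vec m\le\vec m'$ if for every $k$ the sum of the $k$ largest entries of $\vec m$ is at most the corresponding sum for $\vec m'$. This is the \emph{dominance order}.

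\begin{thm}\label{thm:Monotone}
Let $\vec m$ and $\vec m'$ be numerical monodromy vectors of length $n$.
\begin{enumerate}
\item\label{it:Order} If $\vec m\le\vec m'$, then $w_r(\vec m)\ge w_r(\vec m')$.
\item\label{it:Positive} If $n-2\le m_i\le r-1$ for all $i$, then $w_r(\vec m)>0$. Otherwise $w_r(\vec m)=0$.
\end{enumerate}
\end{thm}

We first recover \cite[Thm.~2]{PPZ}. Let $V_k$ be the $k$-dimensional irreducible representation of $\mathfrak{sl}_2=\mathfrak{sl}_2(\C)$, and let $V_0=0$.

\begin{lemma}\label{lem:SL2}
Every admissible vector satisfies $v(\vec x)=(n-3)!\,\dim(V_{x_1}\otimes\cdots\otimes V_{x_n})^{\mathfrak{sl}_2}$.
\end{lemma}

\begin{proof}
We may assume that all $x_i\ge1$. Put $s=r+1-n$, so that $\sum_i(x_i-1)=2s$, and write $P=\prod_i(1+t+\cdots+t^{x_i-1})=\sum_jN_jt^j$. Then $N_j$ is the multiplicity of the weight $2(j-s)$ in the tensor product. Thus $N_{s-1}=N_{s+1}$, and the invariant subspace has dimension $N_s-N_{s+1}$. Since $v=\tv$,
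\[
\frac{v(\vec x)}{(n-3)!}=-\frac12[t^{s+1}](1-t)^2P=N_s-N_{s+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Monotone}]
If $\vec m\le\vec m'$, then up to permutation one passes from $\vec m$ to $\vec m'$ by steps that replace two entries $\mu\ge\nu$ with $\mu+1$ and $\nu-1$ \cite[Prop.~2.3]{Brylawski}. No step lowers the largest entry or raises the smallest, so all intermediate vectors are numerical monodromy vectors. On complements, a step replaces $a,b$ with $a-1,b+1$, where $1\le a\le b$. The Clebsch--Gordan rule gives
\[
V_a\otimes V_b\cong(V_{a-1}\otimes V_{b+1})\oplus V_{b-a+1},
\]
so \eqref{it:Order} follows from Lemma~\ref{lem:SL2}.

The vanishing in \eqref{it:Positive} is Lemma~\ref{lem:Initial}\ref{it:Vanish}. For positivity we use a classical construction of invariants, which is applied to $r$-spin invariants in \cite[proof of Prop.~4.3]{LWX}. The hypothesis says that $0\le x_i-1\le s$ for all $i$, where $x_i=r-m_i$ and $s=r+1-n$. Let $i_1\le\cdots\le i_{2s}$ be the sequence in which each $i$ appears $x_i-1$ times. Then $i_j\ne i_{j+s}$ for $1\le j\le s$. Hence $\prod_{j=1}^s\det(z_{i_j},z_{i_{j+s}})$ is a nonzero invariant polynomial in $z_1,\ldots,z_n\in\C^2$, homogeneous of degree $x_i-1$ in $z_i$. It is a nonzero element of $(V_{x_1}\otimes\cdots\otimes V_{x_n})^{\mathfrak{sl}_2}$, and Lemma~\ref{lem:SL2} gives $w_r(\vec m)>0$.
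\end{proof}

\end{document}
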